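# Collapse and revival of dipole oscillations in the collision of two-dimensional Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two condensed clouds released from opposite sides of an isotropic two-dimensional trap collide every half period. On the basis of simulations, the resulting decay of their dipole oscillation has been described as irreversible. We prove that, for suitably prepared clouds in the underdamped regime, it is a reversible beat. For all but countably many repulsive couplings and large release distance $\Delta$, we construct initial states within $O(1/\Delta)$ of two displaced ground states whose turning point after $n$ collisions is $\Delta|\cos n\delta|$. The angle $\delta\propto\Delta^{-2}$ is found explicitly at leading order. The clouds merge into one broad breathing cloud, separate again and return to their initial state. Our formula for the wave function has error $O(1/\Delta)$ over order $\Delta^2$ collisions, and the same law holds for every relative phase.

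## I. Introduction

The interference of overlapping condensates [1] underlies trapped-atom interferometry, in which two clouds may pass through each other many times. Interactions disturb each passage. Experiments in elongated traps found that the collisions damp the centre-of-mass motion and shift its frequency [2,3]. Yang, Xiong and Benedict [4] simulated the two-dimensional (2D) problem and distinguished underdamped, critically damped and overdamped regimes. They followed the underdamped regime through its first few collisions, found it insensitive to the relative phase, and described the transfer of energy to internal excitations as irreversible. They gave no law for the decay.

Rigorous results stop well before any appreciable decay. Carles and Fermanian Kammerer [5] proved that two nonlinear wave packets superpose over bounded times in 2D, and over logarithmic times in one dimension. Abou Salem, Fröhlich and Sigal [6] followed colliding solitons for a time logarithmic in their speed. Recurrences are known in other settings. These include the undamped breathing caused by 2D scale invariance [7], the breathers observed for special cloud shapes [8], and energy returns in the weakly nonlinear resonant approximation [9]. We know of no result that follows colliding condensates through the decay of their oscillation.

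The purpose of this paper is to do so at fixed interaction strength, which need not be small. The proof combines scale invariance with three established ideas: Krein's theory of strong stability [10], corrected adiabatic projectors [11], and the symplectic separation of symmetry modes used in soliton dynamics [12].

In oscillator units the Gross-Pitaevskii equation is

$$i\partial_t\psi=H_0\psi+g|\psi|^2\psi,\qquad H_0=\tfrac12(p^2+r^2),\qquad \|\psi\|=1.\tag{1}$$

Here $g>0$ is the 2D coupling constant times the atom number, and $\|\cdot\|$ is the $L^2$ norm. We write $E$ for the energy, $\Phi_t$ for the flow and $d\Phi_t$ for its derivative with respect to the initial state. The latter is real-linear and preserves $\Omega(v,w)=\mathrm{Im}\int\bar vw$.

All functions are even in $y$. The reflection $x\mapsto-x$ is $P$, the space of functions with $Pw=w$ is $\mathcal H$, and $\Lambda=1+\mathbf r\cdot\nabla$.

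### A. Non-interacting motion and exact symmetries

When $g=0$, the position and momentum $(X,K)$ of each cloud rotate under

$$R_t=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix},$$

and there is no damping. The underlying symmetries survive for $g>0$. With $W(X,K)=e^{i(Kx-Xp_x)}$, Kohn's theorem [13] states that

$$\Phi_tW(X,K)=W\big(R_t(X,K)\big)\Phi_t.\tag{2}$$

Next, let a triangular matrix with $\lambda>0$ act by

$$B=\begin{pmatrix}\lambda&0\\ \alpha&1/\lambda\end{pmatrix},\qquad (Bh)(\mathbf r)=\lambda^{-1}e^{i\alpha r^2/2\lambda}h(\mathbf r/\lambda).$$

Every element of the universal cover of $SL(2,\mathbb R)$ is uniquely a product $BR_s$. Scale invariance [7,8,14] states that

$$BR_s\longmapsto B\Phi_s\quad\text{is a group action.}\tag{3}$$

In particular, the lens $C_a=e^{-iar^2/2}$ commutes with $\Phi_\pi$. We also use time reversal, $\Phi_t\bar h=\overline{\Phi_{-t}h}$, and the identity [7]

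$$\partial_t^2\langle r^2\rangle=4E-4\langle r^2\rangle.\tag{4}$$

### B. Interactions and the damping law

A cloud containing half the atoms has ground state $Q/\sqrt2$, where $Q$ is the positive radial Schwartz function with

$$H_0Q+\tfrac g2Q^3=\mu Q,\qquad \|Q\|=1.$$

Define

$$\rho^2=\int r^2Q^2,\qquad \nu(y)=\int Q^2dx,\qquad I=\int\nu^2dy.$$

The in-phase starting state of Ref. [4] is $f_0=[Q(x-\Delta,y)+Q(x+\Delta,y)]/\sqrt2$.

Let $\omega$ run over the Bogoliubov frequencies of one cloud, with angular momenta $m$. Omit the phase, dipole and breathing modes, whose frequencies $0,1,2$ are fixed by symmetry, and set

$$\Sigma=\{z_\infty\}\cup\{(-1)^me^{-i\pi\omega}\},\qquad z_\infty=e^{i\pi(\mu-1)}.$$

We call $g$ *non-resonant* if $\Sigma$ is disjoint from its complex conjugate $\bar\Sigma$. The train of collisions then cannot resonantly create quasiparticles, singly or in pairs.

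**Theorem.** *Every sufficiently small $g>0$ is non-resonant, as is every $g>0$ outside a countable set. Fix a non-resonant $g$ and any $L>0$. For all sufficiently large $\Delta$ there are a real normalized Schwartz function $f\in\mathcal H$ with $\|f-f_0\|\le C/\Delta$, and numbers*

$$\delta=\frac{gI}{4\rho\Delta^2}\,[1+o(1)],\qquad \kappa=\frac\Delta\rho\,[1+o(1)],\tag{5}$$

*with the following property. Let $n$ be the integer nearest to $t/\pi$, put $\varphi=n\delta$, and define*

$$\begin{aligned}X&=\Delta(\cos\varphi\cos t+\kappa^{-1}\sin\varphi\sin t),\\ \lambda^2&=(X/\Delta)^2+(\kappa\sin\varphi\cos t-\cos\varphi\sin t)^2.\end{aligned}\tag{6}$$

*Let $K$ and $\alpha$ be the $t$-derivatives of $X$ and $\lambda$ at fixed $\varphi$. Then, for $0\le t\le L\Delta^2$ and some phase $\chi(t)$,*

$$\Big\|\Phi_tf-e^{i\chi}\,\frac{1+P}{\sqrt2}\,W(X,K)\Big[\lambda^{-1}e^{i\alpha r^2/2\lambda}Q(\mathbf r/\lambda)\Big]\Big\|\le\frac C\Delta.\tag{7}$$

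*The constant $C$ depends only on $g$ and $L$. The bound also holds for every finite-energy initial state in $\mathcal H$ within $\Delta^{-34}$ of $f$.*

The exponent 34 is not optimized. Arbitrary relative phases are treated in Sec. III C.

The physical picture is that each collision acts as a weak diverging lens, applied exactly at the breathing frequency. The main task is to prove that no other mode grows during the $\Delta^2$ collisions.

## II. Preparation of the initial state

### A. Excitations of one cloud

Put $L_-=H_0-\mu+gQ^2/2\ge0$ and $L_+=L_-+gQ^2>0$. Small perturbations of one cloud evolve by $e^{t\mathcal B}$, where

$$\mathcal B(w_1+iw_2)=L_-w_2-iL_+w_1$$

for real $w_1,w_2$. The symmetry modes span the invariant real space

$$N_*=\mathrm{span}\{iQ,\ ir^2Q,\ ixQ,\ \partial_xQ,\ L_+^{-1}Q,\ \Lambda Q\}.$$

The form $\Omega$ is nondegenerate on $N_*$, because

$$\Omega(L_+^{-1}Q,iQ)>0,\quad \Omega(\Lambda Q,iQ)=0,\quad \Omega(\Lambda Q,ir^2Q)=-\rho^2,\quad \Omega(\partial_xQ,ixQ)=-\tfrac12.$$

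Write $N_*^\Omega$ for its $\Omega$-orthogonal complement. The identities $L_-(r^2Q)=-2\Lambda Q$ and $L_+\Lambda Q=2(\mu-r^2)Q$ give

$$e^{\pi\mathcal B/2}\Lambda Q=-\Lambda Q,\qquad e^{\pi\mathcal B/2}(ir^2Q)=-i(r^2-2\mu)Q.\tag{8}$$

The clouds exchange places every half period, so the relevant one-cloud map is $M_*=Pe^{\pi\mathcal B}$. Its only eigenvalue on $N_*$ is 1.

Spectra refer to the complexification, in which $w$ and $\bar w$ become independent components $w_+$ and $w_-$. For an operator with spectrum near the disjoint sets $\{1\},\Sigma,\bar\Sigma$, let $\Pi_0,\Pi_+,\Pi_-$ be the corresponding Riesz projectors, and put $\mathcal J=i(\Pi_+-\Pi_-)$.

**Lemma 1.**

*(a) The map $h\mapsto Qe^{-itH_0}h$ is compact from $L^2$ to $L^2([0,2\pi]\times\mathbb R^2)$.*

*(b) The first sentence of the theorem holds.*

*(c) For non-resonant $g$, the set $\Sigma$ is compact and the spectrum of $M_*$ lies in $\{1\}\cup\Sigma\cup\bar\Sigma$. The range of $\Pi_{0*}$ is $N_*$, and $\Omega(v,\mathcal J_*v)\ge c\|(1-\Pi_{0*})v\|^2$ with $c>0$.*

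*Proof.* (a) A normalized oscillator mode with radial number $n_r$ and level $l=2n_r+|m|$ obeys the Laguerre integral

$$\int e^{-r^2}|h|^2=2^{-l-1}\binom l{n_r},$$

which tends to zero as $l\to\infty$. Since $Q$ is radial, the form $\int_0^{2\pi}\|Qe^{-itH_0}h\|^2dt$ is diagonal in these modes. Its entries tend to zero, because $Q^2\le\eta+C_\eta e^{-r^2}$ for every $\eta>0$.

(b) At $g=0$ and fixed $m$, the nonzero Bogoliubov levels are simple and at least 2 apart. Small $g$ adds a bounded perturbation of norm $O(g)$. Hence, uniformly in the mode,

$$1-\mu=-\frac g{4\pi}+O(g^2),\qquad \omega=l-\frac g{4\pi}\Big[1-2^{1-l}\binom l{n_r}\Big]+O(g^2).\tag{9}$$

The bracket lies in $[\frac14,1]$ for every retained mode. For small $g$, therefore, $\Sigma$ lies in the open upper half-plane.

Since $L_+>0$, the implicit function theorem makes $Q$ and $\mu$ analytic in $g>0$. The $\omega^2$ are the eigenvalues of $L_+^{1/2}L_-L_+^{1/2}$, a self-adjoint analytic family with fixed form domain and compact resolvent. They therefore form analytic branches on $(0,\infty)$ [15, Ch. VII].

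Count $1-\mu$ as one more branch. A resonance requires $\omega+\omega'\in\mathbb Z$ for two branches, possibly equal. By (9), no such sum is constant. Each of these countably many equations thus has only isolated solutions.

(c) By (a) and Duhamel's formula, $M_*$ is multiplication by $z_\infty$ plus a compact operator. On $N_*^\Omega$ the conserved energy $\langle w_1,L_+w_1\rangle+\langle w_2,L_-w_2\rangle$ is positive definite, and $\mathcal B$ is skew-adjoint for it with compact resolvent. The retained modes are consequently complete in $N_*^\Omega$. This identifies the spectrum.

Positive-frequency modes are mutually orthogonal and positive for the Krein form $\|w_+\|^2-\|w_-\|^2$. Once normalized in $L^2$, they tend weakly to zero as $\omega\to\infty$. By compactness their multipliers tend to $z_\infty$, so $\Sigma$ is compact.

The range of $\Pi_{+*}$ is the closed span of these modes, so the Krein form is nonnegative on it. This range has a Krein-orthogonal complement, formed by the other two spectral subspaces. The Gram operator of the form on it is therefore invertible, and hence uniformly positive. Finally, $\Omega(v,\mathcal J_*v)$ equals the Krein form of $\Pi_{+*}v$. ∎

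From now on $g$ is non-resonant.

### B. Two clouds over a bounded time

Until Sec. III B we measure time from a collision. Put $\varepsilon=1/\Delta$ and

$$W_t=W(\Delta\sin t,\Delta\cos t),\qquad V_t=\frac{1+P}{\sqrt2}W_t,\qquad u_0=V_0Q.$$

Then $V_{\pi/2}Q=f_0$, $V_\pi=V_0P$, $\overline{V_0v}=V_0P\bar v$ and $\overline{V_{\pi/2}v}=V_{\pi/2}\bar v$.

We use norms in which the interference fringes remain bounded:

$$\|h\|_{(k,t)}=\|A^{k/2}e^{itH_0}h\|,\qquad A=1+r^2+\varepsilon^2p^2,\qquad \|h\|_{(k)}=\|h\|_{(k,0)}.$$

The symbol $\mathcal O(\varepsilon^j)$ means a bound $C_k\varepsilon^j$ in all these norms, at the relevant time $t$. The symbols $O$ and $o$ refer to the $L^2$ or operator norm. Sobolev's inequality gives

$$\sup|h|\le C\varepsilon^{-1}\|h\|_{(2)}.\tag{10}$$

Let $\mathcal U(t)$ be the propagator of

$$i\partial_tw=(H_0-\mu)w+2g|V_tQ|^2w+g(V_tQ)^2\bar w.$$

**Lemma 2.** *The following hold on any bounded time interval.*

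*(a) The flow is smooth on an $L^2$ ball of fixed radius about the path $e^{-i\mu t}V_tQ$, with derivatives bounded uniformly in $\varepsilon$. The same holds in each norm $(k,t)$, on subsets bounded in that norm. If $h=u_0+\mathcal O(\varepsilon)$, then $e^{i\mu t}\Phi_th=V_tQ+\mathcal O(\varepsilon)$, and $e^{i\mu t}d\Phi_t(h)=\mathcal U(t)+O(\varepsilon)$ in each of these norms.*

*(b) As $\varepsilon\to0$, every bounded sequence in $\mathcal H$ has a subsequence of the form $w=V_0v+\zeta$, with $v$ fixed and $W_0^{-1}\zeta\rightharpoonup0$. For such a sequence,*

$$\mathcal U(t)w=V_te^{t\mathcal B}v+e^{-it(H_0-\mu)}\zeta+o(1).\tag{11}$$

*The two terms are asymptotically orthogonal, and $V_t$ is asymptotically isometric on fixed vectors.*

*Proof.* (a) Each cloud alone solves (1), by (2). With $X_t=\Delta\sin t$ and $K_t=\Delta\cos t$, the cross terms of the nonlinearity are $e^{-i\mu t}S(t)$, where

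$$S=gV_t\big[Q(x+2X_t,y)^2Q\big]+\frac g{2^{3/2}}e^{4iX_tK_t}(1+P)W_t^3\big[Q(x+2X_t,y)^2Q(x+4X_t,y)\big].\tag{12}$$

Thus $\|S\|_{(k,t)}\le C_k(1+|X_t|)^{-2}$, whose time integral is $O(\varepsilon)$.

On bounded intervals, the Strichartz estimates for $H_0$ [16] bound a linear solution in $L^\infty_tL^2\cap L^4_{t,\mathbf r}$ by its initial value in $L^2$ and its source in $L^1_tL^2+L^{4/3}_{t,\mathbf r}$. The reference path is uniformly bounded in $L^4_{t,\mathbf r}$. Divide the interval into a fixed number of pieces on which this norm is small. The contraction principle on each piece proves the $L^2$ statements.

The norms $(k,t)$ are generated by the four operators $e^{-itH_0}(x,y,\varepsilon p_x,\varepsilon p_y)e^{itH_0}$. These commute with the linear equation. They obey the Leibniz rule on $\psi_1\bar\psi_2\psi_3$, with a minus sign on the middle factor. Induction on $k$ gives the weighted statements.

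(b) Let $v$ be a weak limit of $\sqrt2W_0^{-1}w$. The decomposition and orthogonality follow from $W_0^2\rightharpoonup0$.

Insert the right side of (11) into the linear equation. Error terms containing $\zeta$ tend to zero in $L^1_tL^2$ by Lemma 1(a). Every other error term contains factors centred on different clouds. It tends to zero for $t\notin\pi\mathbb Z$, and hence in $L^1_tL^2$ by dominated convergence. ∎

### C. A state reproduced by each collision

**Proposition 1.** *There are a real normalized $u\in\mathcal H$, a fixed $v_1\in L^2$, and real $a,b,\beta$ satisfying*

$$u=u_0+\mathcal O(\varepsilon)=u_0+\varepsilon V_0v_1+o(\varepsilon),\qquad \beta=\tfrac{\pi\mu}2+O(\varepsilon),$$

$$a=\frac{gI\varepsilon}{8\rho^2}[1+o(1)],\qquad b=\rho^2\varepsilon^2a\,[1+o(1)],\tag{13}$$

*such that $F=e^{i\beta}\Phi_{\pi/2+b}C_au$ has imaginary part $\mathcal O(\varepsilon^{34})$.*

*Proof. Step 1: the equation.* Take $u=(u_0+w)/\|u_0+w\|$, with $w\in\mathcal H$ real and subject to

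$$\Omega(V_0e,w)=0\quad\text{for }e=iQ,\ ir^2Q,\ \partial_xQ.\tag{14}$$

Define $b$ and $\beta$ by

$$\tan2b=\frac{a\int r^2u^2}{E(C_au)-\int r^2u^2},\qquad \beta=\frac{\pi\mu}2+\gamma+\frac{b\Delta^2}2.\tag{15}$$

By (4), this choice makes $\partial_t\langle r^2\rangle$ vanish in the state $F$. For the unknown $\xi=(w,a,\gamma,\sigma)$, set

$$\mathcal F(\xi)=\mathrm{Im}\,F-\sigma V_{\pi/2}(xQ),$$

$$\mathcal L\xi=\mathrm{Im}\,\mathcal U(\tfrac\pi2)\big(w-\tfrac i2ar^2u_0+i\gamma u_0\big)-\sigma V_{\pi/2}(xQ).$$

Lemma 2 gives $\mathcal F(0)=\mathcal O(\varepsilon)$. For $\xi=\mathcal O(\varepsilon)$ we claim that

$$\|(d\mathcal F(\xi)-\mathcal L)\xi'\|_{(k,\pi/2)}\le C_k\varepsilon\|\xi'\|_{(k+2)}.\tag{16}$$

Indeed, $E=\frac12\Delta^2[1+O(\varepsilon)]$, so $s=b\Delta^2$ is $O(\varepsilon)$ and has bounded derivatives in $\xi$. The flow $e^{is/2}\Phi_{\varepsilon^2s}$ has vector field

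$$h\mapsto-i\big(\varepsilon^2H_0+\varepsilon^2g|h|^2-\tfrac12\big)h.$$

By (10), this is a uniformly bounded polynomial map from the norm $(k+2)$ to the norm $(k)$. It is $\mathcal O(\varepsilon)$ at $h=u_0+\mathcal O(\varepsilon)$. Also $C_a-1=O(\varepsilon)$ between the same norms. Lemma 2(a), applied to the remaining factor $\Phi_{\pi/2}$, gives (16).

*Step 2: $\mathcal L^{-1}$ is uniformly bounded.* On real even functions, the free part of $\mathcal L$ is $-\cos(\pi\mu/2)$ times the Fourier transform. It is invertible because $z_\infty\ne1$.

Suppose that $\|\xi\|=1$ and $\mathcal L\xi\to0$ along a sequence. Pass to limits of $a,\gamma,\sigma$, and decompose $w=V_0v+\zeta$. Equation (11) forces $\zeta\to0$ and

$$\mathrm{Im}\,e^{\pi\mathcal B/2}\big(v-\tfrac i2ar^2Q+i\gamma Q\big)=\sigma xQ.\tag{17}$$

Reality of $w$ gives $v=P\bar v$. This makes $v$ automatically $\Omega$-orthogonal to $ixQ$, $L_+^{-1}Q$ and $\Lambda Q$. Together with (14), it gives $v\in N_*^\Omega$.

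Multiply (17) by $i$ and separate the components in $N_*$ and $N_*^\Omega$, both of which are invariant under conjugation. By (8), the first component gives $a=\gamma=\sigma=0$. The second says that $e^{\pi\mathcal B/2}v$ is real. Time reversal then gives $M_*v=v$, so $v=0$ by Lemma 1(c). This contradiction proves a uniform lower bound for $\mathcal L$ in $L^2$.

The weights $A$ and $A'=1+p^2+\varepsilon^2r^2$ at times $0$ and $\pi/2$ are real and preserve $\mathcal H$. By the Leibniz rule, $A'\mathcal U(\frac\pi2)-\mathcal U(\frac\pi2)A$ loses only one order in $k$. For even $k$, apply the $L^2$ bound to $A^{k/2}w$, which satisfies (14) up to $O(\|w\|)$. This yields

$$\|\xi\|_{(k)}\le C_k\big(\|\mathcal L\xi\|_{(k,\pi/2)}+\|\xi\|_{(k-1)}\big).$$

Interpolation and the $L^2$ bound remove the last term.

For fixed $\varepsilon$, the potential part of $\mathcal U$ is compact in each norm, by Lemma 1(a) and the same commutation. There are three constraints and three extra parameters, so $\mathcal L$ has index zero. It is therefore uniformly invertible in every such norm.

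*Step 3: iteration.* Start from $\xi_0=0$ and set $\xi_{j+1}=\xi_j-\mathcal L^{-1}\mathcal F(\xi_j)$. By (16), $\mathcal F(\xi_j)=\mathcal O(\varepsilon^{j+1})$. Stop at $j=33$.

The vanishing of $\partial_t\langle r^2\rangle$ reads $\int(\mathrm{Im}F)\,\Lambda(\mathrm{Re}F)=0$. Moreover,

$$\varepsilon\Lambda\,\mathrm{Re}F=V_{\pi/2}\partial_xQ+O(\varepsilon),\qquad \int xQ\,\partial_xQ=-\tfrac12.$$

It follows that $\sigma=O(\varepsilon^{34})$, and so $\mathrm{Im}F=\mathcal O(\varepsilon^{34})$.

*Step 4: the lens strength.* Duhamel's formula gives

$$\mathcal F(0)=\mathrm{Im}\,\mathcal U(\tfrac\pi2)\int_0^{\pi/2}\mathcal U(t)^{-1}(-iS(t))\,dt+O(\varepsilon^2).$$

Substitute $t=\varepsilon s$. The integrand is bounded by $C(1+s)^{-2}$. On bounded $s$-intervals we have $X_t\to s$ and $\mathcal U(t)=e^{-it(H_0-\mu)}+O(\varepsilon)$.

The second term of (12) carries the phase $e^{4i\Delta s+o(1)}$, so it contributes $o(\varepsilon)$ by the Riemann-Lebesgue lemma. The first term contributes $\varepsilon V_0(-iUQ)+o(\varepsilon)$ to the integral, where

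$$U(x,y)=\frac g2\int_x^\infty Q(x',y)^2dx'.$$

Now repeat the limiting argument of Step 2 for $\xi/\varepsilon$. It gives $w/\varepsilon=V_0v_1+o(1)$ and

$$\mathrm{Im}\,e^{\pi\mathcal B/2}\big[v_1-i(U+\tfrac12a_1r^2-\gamma_1)Q\big]=0,$$

where $a_1$ and $\gamma_1$ are the limits of $a/\varepsilon$ and $\gamma/\varepsilon$. The limits are unique by Step 2.

Pair this equation with $\Lambda Q$, using (8), $v_1\in N_*^\Omega$ and $Q\Lambda Q=\frac12\nabla\cdot(\mathbf rQ^2)$. The result is

$$\int Q^2(\mathbf r\cdot\nabla U+a_1r^2)=0.$$

Only the part of $U$ even in $x$ contributes, and that part is $g\nu(y)/4$. Hence $a_1\rho^2=-\frac g4\int y\nu\nu'dy=gI/8$. Equation (15) then gives $b$. ∎

The initial state of the theorem is $f=\mathrm{Re}F/\|\mathrm{Re}F\|$. It satisfies $f=F+O(\varepsilon^{34})=f_0+O(\varepsilon)$.

Define the return map and its approximate fixed point by

$$T=e^{2i\beta}C_{2a}\Phi_{\pi+2b},\qquad u_*=C_au.$$

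Time reversal gives $\Phi_{\pi/2+b}\bar F=e^{-i\beta}C_{-a}u$. Since $\bar F=F+\mathcal O(\varepsilon^{34})$, we obtain

$$Tu_*=u_*+\mathcal O(\varepsilon^{34}).\tag{18}$$

Up to conjugation by $R_b$ and the central factor $R_\pi$, the matrix associated with $T$ is

$$Z=R_bC_{2a}R_b=\begin{pmatrix}\cos\delta&\kappa^{-1}\sin\delta\\-\kappa\sin\delta&\cos\delta\end{pmatrix},\tag{19}$$

where

$$\cos\delta=\cos2b-a\sin2b,\qquad \kappa^2=\frac{\sin2b+2a\cos^2b}{\sin2b-2a\sin^2b}.$$

Thus $\delta\sim2\sqrt{ab}$ and $\kappa\sim\sqrt{a/b}$, and (13) proves (5). Every power of $Z$ has norm $O(\Delta)$.

## III. Analytical solution and results

### A. Stability under repeated collisions

**Proposition 2.** *If $h\in\mathcal H$ and $\|h-u_*\|=O(\varepsilon^{34})$, then $\|T^nh-u_*\|\le\varepsilon^{17}$ for $0\le n\le L\Delta^2$ and small $\varepsilon$.*

*Proof.* Set

$$\mathcal M=dT(u_*),\qquad M(h)=e^{2i\beta}d\Phi_\pi(h),\qquad M=M(u_*),\qquad G=C_{2a}e^{-2ibH_0}.$$

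By (10), the solutions involved are uniformly bounded pointwise during the extra time $2b=O(\varepsilon^3)$. Hence $\mathcal M=GM+O(\varepsilon^3)$.

*Step 1: the spectrum of $M$.* Since $e^{-i\pi H_0}=-1$ on $\mathcal H$, Lemma 2 gives

$$M(V_0v+\zeta)=V_0M_*v+z_\infty\zeta+o(1).$$

Therefore $M-z$ is uniformly bounded below on compact sets disjoint from $\{1\}\cup\Sigma\cup\bar\Sigma$. It is a compact perturbation of an invertible operator there, so it is invertible. Its inverse obeys the corresponding decomposition.

Integrating on fixed contours, we find that the projectors of $M$ are uniformly bounded and that

$$\Pi_0(V_0v+\zeta)=V_0\Pi_{0*}v+o(1),\qquad \mathcal J(V_0v+\zeta)=V_0\mathcal J_*v+i\zeta+o(1).$$

These relations hold along every bounded sequence. So $\Pi_0$ has rank six, and Lemma 1(c) gives

$$\Omega(w,\mathcal Jw)\ge c\|w\|^2-C\|\Pi_0w\|^2.\tag{20}$$

Because $M$ is symplectic, the range and kernel of $\Pi_0$ are $\Omega$-orthogonal.

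*Step 2: an adiabatic invariant.* The unitary $G$ is not close to 1 in operator norm, but conjugation by it changes $M$ slowly. Write $\mathcal DY=GYG^{-1}-Y$.

The nonlinear map $\mathcal G=C_{2a}\Phi_{2b}$ commutes with $\Phi_\pi$. Differentiating this relation gives

$$GM(h)G^{-1}=M(\mathcal Gh)+O(\varepsilon^3)\qquad\text{for }h=u_*,\ \mathcal Gu_*.$$

Also $\mathcal G^ju_*=G^ju_*+O(\varepsilon^3)$ and $(G-1)^ju_*=O(\varepsilon^j)$ for $j=1,2$. Since $M(h)$ is smooth on $L^2$,

$$\mathcal DM=O(\varepsilon),\qquad \mathcal D^2M=O(\varepsilon^2).$$

The same bounds follow for the resolvent on the contours, for the projectors and for $\mathcal J$.

Each $\Pi_j+\mathcal D\Pi_j$ is again a projector, so

$$\mathcal D\Pi_j-\Pi_j\mathcal D\Pi_j-(\mathcal D\Pi_j)\Pi_j=(\mathcal D\Pi_j)^2.$$

Consequently the diagonal blocks $\Pi_k(\mathcal D\mathcal J)\Pi_k$ are $O(\varepsilon^2)$. To remove the other blocks, define the real operator

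$$\mathcal Y=\sum_{j\ne k}\oint_j\frac{dz}{2\pi i}\oint_k\frac{dz'}{2\pi i}\,\frac{(z-M)^{-1}(\mathcal D\mathcal J)M(z'-M)^{-1}}{z'-z}.$$

It satisfies $\mathcal Y=O(\varepsilon)$, $\mathcal D\mathcal Y=O(\varepsilon^2)$ and

$$\mathcal Y-M\mathcal YM^{-1}=\sum_{j\ne k}\Pi_j(\mathcal D\mathcal J)\Pi_k.$$

Hence $\mathcal M(\mathcal J+\mathcal Y)\mathcal M^{-1}=\mathcal J+\mathcal Y+O(\varepsilon^2)$. As $\mathcal M$ is symplectic, the form $q(w)=\Omega(w,(\mathcal J+\mathcal Y)w)$ obeys

$$q(\mathcal Mw)=q(w)+O(\varepsilon^2)\|w\|^2.\tag{21}$$

*Step 3: the symmetry directions.* The generators of phase rotations and of the action (3), evaluated at $u_*$, are

$$\tau_1=iu_*,\quad \tau_2=ir^2u_*,\quad \tau_3=\Lambda u_*,\quad \tau_4=-i(H_0+g|u_*|^2)u_*.$$

Rescale them as

$$e_1=\tau_1,\quad e_2=\tau_2,\quad e_3=\varepsilon\tau_3,\quad e_4=\varepsilon(\tau_4+\tfrac12\Delta^2\tau_1).$$

These vectors are $\mathcal O(1)$. Up to $o(1)$ they equal $V_0$ applied to $iQ$, $ir^2Q$, $ixQ$ and $-\partial_xQ$.

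Only $e_4$ needs comment, since we need $(\varepsilon^2p^2-1)(u_*-u_0)/\varepsilon\to0$. The quotient $(u_*-u_0)/\varepsilon$ is $\mathcal O(1)$, so $\varepsilon^2p^2$ may be cut off at a large value with a small error. By Proposition 1, the quotient is also within $o(1)$ of $V_0$ applied to a fixed vector. On such vectors, any bounded continuous function of $\varepsilon^2p^2$ that vanishes at 1 tends to zero.

Differentiating the group action and using (18) gives

$$\mathcal Me_j=\sum_{k\le4}\Theta_{kj}e_k+O(\varepsilon^{32}),\tag{22}$$

where $\Theta$ is the adjoint action of $C_{2a}R_{2b}$ in this basis. In the basis $\tau_j$, all its powers are $O(\Delta^2)$ by (19). The change of basis and its inverse have norms $O(\Delta)$ and $O(\Delta^2)$. Thus

$$\|\Theta^n\|\le C\Delta^5\qquad(n\in\mathbb Z).$$

The lens sends $\tau_3$ to $\tau_3+2a\tau_2$ and $\tau_4$ to $\tau_4-2a\tau_3-2a^2\tau_2$. The rotation changes $\tau_2$ and $\tau_3$ by $O(b)$ multiples of the $\tau_j$. Hence $\Theta=1+O(\varepsilon)$. Since also $Ge_j=e_j+O(\varepsilon)$, we have $(M-1)e_j=O(\varepsilon)$, and therefore $(1-\Pi_0)e_j=O(\varepsilon)$.

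Add the vectors $e_5=\Pi_0V_0L_+^{-1}Q$ and $e_6=\Pi_0V_0\Lambda Q$. The $6\times6$ matrix $\Omega(e_j,e_k)$ tends to the invertible matrix of $N_*$. The symplectic projector $\widehat\Pi$ onto the span of the six vectors thus satisfies $\widehat\Pi=\Pi_0+O(\varepsilon)$. By (20), $q$ is uniformly equivalent to $\|\cdot\|^2$ on $\mathcal E=\ker\widehat\Pi$.

For $w\in\mathcal E$, the bound $\mathcal D\Pi_0=O(\varepsilon)$ gives $\widehat\Pi\mathcal Mw=O(\varepsilon)\|w\|$. The bilinear form associated with $q$ is itself $O(\varepsilon)$ when either argument lies in the range of $\widehat\Pi$. Removing this component therefore changes $q$ by only $O(\varepsilon^2)\|w\|^2$. By (21), the operator $\mathcal M_{\mathcal E}=(1-\widehat\Pi)\mathcal M|_{\mathcal E}$ satisfies

$$\|\mathcal M_{\mathcal E}^n\|\le Ce^{C\varepsilon^2n}.\tag{23}$$

*Step 4: iteration.* Decompose $w=w^{\mathcal E}+\sum_{j\le6}c_je_j$, and put $\mathbf c=(c_j)_{j\le4}$ and $\ell=(\Omega(e_j,w))_{j\le4}$. We first show that

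$$|c_5|+|c_6|\le C|\ell|.\tag{24}$$

The symmetries preserve the norm, so $\Omega(e_1,e_j)=0$ for $j\le4$. The remaining antisymmetric $3\times3$ block has a kernel. There is thus a two-dimensional space of combinations $e$ of $e_1,\dots,e_4$ that are $\Omega$-orthogonal to all four. For these,

$$\Omega(e,w)=c_5\Omega(e,e_5)+c_6\Omega(e,e_6).$$

This $2\times2$ system is uniformly invertible because the $6\times6$ matrix is. That proves (24).

Now let $w_n=T^nh-u_*$. As long as $\|w_n\|\le\varepsilon^{17}$, Lemma 2(a) and (18) give $w_{n+1}=\mathcal Mw_n+O(\varepsilon^{34})$. Using (22), (24) and the invariance of $\Omega$, we obtain the triangular system

$$\begin{aligned}\ell_{n+1}&=(\Theta^{\mathsf T})^{-1}\ell_n+O(\varepsilon^{34}),\\ w^{\mathcal E}_{n+1}&=\mathcal M_{\mathcal E}w_n^{\mathcal E}+O(|\ell_n|+\varepsilon^{34}),\\ \mathbf c_{n+1}&=\Theta\mathbf c_n+O(\|w_n^{\mathcal E}\|+|\ell_n|+\varepsilon^{34}).\end{aligned}$$

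Sum over at most $L\Delta^2$ steps, using (23) and the bound on $\Theta^n$. This gives, in turn,

$$\ell_n=O(\varepsilon^{27}),\qquad w_n^{\mathcal E}=O(\varepsilon^{25}),\qquad \mathbf c_n=O(\varepsilon^{18}).$$

Hence $\|w_n\|\le C\varepsilon^{18}<\varepsilon^{17}$, which closes the induction. ∎

### B. Collapse and revival in the underdamped regime

We now complete the proof of the theorem, measuring time from the release. For any initial state $\psi(0)$ allowed there, the state $h=e^{-i\beta}\Phi_{-\pi/2-b}\psi(0)$ satisfies the hypothesis of Proposition 2.

Let $n$ be the integer nearest to $t/\pi$, and factorize

$$\Gamma=R_{t-n\pi+\pi/2}\,Z^{-n}=BR_s$$

in the covering group. The action (3) gives, up to a constant phase,

$$\psi(t)=B\Phi_s\Phi_bT^nh.$$

The angle $s$ is the argument of the first row of $\Gamma$. The matrix $Z^{-n}$ is conjugate to $R_{-n\delta}$ by a positive diagonal matrix, and such a matrix changes an argument by less than $\pi/2$. Thus $|s|\le2\pi+n\delta$, which is bounded for $t\le L\Delta^2$.

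Proposition 2 gives $\Phi_bT^nh=u_0+O(\varepsilon)$. Since $B$ is unitary, Lemma 2(a) yields

$$\psi(t)=e^{i\chi}BV_sQ+O(\varepsilon)=e^{i\chi}\frac{1+P}{\sqrt2}W\big(\Gamma(0,\Delta)\big)BQ+O(\varepsilon).$$

The overall sign of $\Gamma$ is immaterial because of the factor $1+P$. Up to that sign, its first row is

$$(\kappa\sin\varphi\cos t-\cos\varphi\sin t,\ \ \cos\varphi\cos t+\kappa^{-1}\sin\varphi\sin t),$$

and its second row is the $t$-derivative of the first at fixed $\varphi$. The identity $BB^{\mathsf T}=\Gamma\Gamma^{\mathsf T}$ determines $\lambda$ and $\alpha$. This gives (6) and (7), and proves the theorem. ∎

At the times $t=n\pi$, the position and width of each cloud are

$$|X|=\Delta|\cos n\delta|,\qquad \lambda^2=\cos^2n\delta+\kappa^2\sin^2n\delta.\tag{25}$$

Three consequences follow.

1. **Decay.** The initial loss of amplitude is quadratic in $n$. Since $X^2+\rho^2\lambda^2=\Delta^2[1+o(1)]$ at these times, the lost dipole energy is stored in the breathing motion.

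2. **Merger.** When $n$ is nearest to $\pi/2\delta$, the two centres coincide. Up to a phase,
$$\psi=\sqrt2\,\kappa^{-1}Q(\mathbf r/\kappa)\cos(\Delta x/\kappa)+O(1/\Delta).$$
This is a single cloud, wider than the original ones by the factor $\kappa$ and crossed by straight fringes.

3. **Revival.** When $n$ is nearest to $\pi/\delta$, the state is again within $O(1/\Delta)$ of $f_0$, up to a phase. The revival time is
$$t_{\rm rev}=\frac{4\pi^2\rho\Delta^2}{gI}[1+o(1)].$$
Since $L$ is arbitrary, the theorem covers any fixed number of revivals.

For weak coupling the coefficient in (5) gives $\delta\simeq g/(4\sqrt{2\pi}\Delta^2)$. For a Thomas-Fermi profile of radius $R$, we have $g=\pi R^4/2$, $\rho^2=R^2/3$ and $I=2048/(315\pi^2R)$. Then

$$\delta\simeq\frac{256\sqrt3}{315\pi}\frac{R^2}{\Delta^2},$$

and the clouds merge after about $3.5(\Delta/R)^2$ collisions.

### C. Sensitivity to the relative phase

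For $|\theta|\le\pi$, put $k=\theta/2\Delta$ and $f_\theta=e^{i\theta/2}e^{ikx}f$. Then

$$f_\theta=\frac{Q(x+\Delta,y)+e^{i\theta}Q(x-\Delta,y)}{\sqrt2}+O(1/\Delta),$$

which is the starting state of Ref. [4] with phase difference $\theta$, to the same accuracy as before. Kohn's theorem (2) gives exactly

$$\Phi_tf_\theta=e^{i\theta/2}W(k\sin t,k\cos t)\,\Phi_tf.$$

For this preparation, the phase only displaces the entire density by $(\theta/2\Delta)\sin t$. The decay, merger and revival are the same for every $\theta$.

## IV. Conclusion

We have obtained a damping law for the underdamped collision of two 2D condensates, with a proved error bound over order $\Delta^2$ collisions. For the states constructed here, the energy leaving the dipole oscillation enters the breathing mode and is returned. All other excitations remain of amplitude $O(1/\Delta)$. Decay of the oscillation, and even complete merger of the clouds, therefore does not imply irreversibility. The phase insensitivity observed over a few collisions in Ref. [4] holds for these states throughout the cycle.

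The result has the following limits.

- **Preparation.** The initial profile contains an $O(1/\Delta)$ correction, and the proved tolerance around it is very small. We have not proved a revival for the uncorrected state $f_0$.
- **Separation.** The required $\Delta$ depends on $g$ and is not estimated. For the underdamped run of Ref. [4], the Thomas-Fermi estimate of the peak phase shift per collision, $g\nu(0)/2\Delta$, is about 3 radians. That run is outside our asymptotic regime, and we do not contradict its data.
- **Scope.** We do not treat resonant couplings or the other two damping regimes. An $L^2$ bound also does not exclude vortices where the density is very low.

The natural next question is whether the revival survives without the correction to the initial profile. Answering it requires control of the nonlinear interactions among the quasiparticles that $f_0$ excites.
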